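\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}

\title{A short proof of the minimal stratification theorem
for real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga proved that the complement of a complexified real line
arrangement has an explicit stratification by contractible manifolds,
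counted in each codimension by the corresponding Betti number. We give
a short elementary proof. The lines and the strata of positive
codimension are swept out by one family of complex lines, and a single
formula deforms the open stratum into a slice homeomorphic to
$\bR^3$ minus a half-plane.

The proof also shows that the generic line used in the construction
may separate the intersection points of the arrangement.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The work of Randell \cite{ran-fun} and Falk \cite{fal-hom} shows how to
read the fundamental group and the homotopy type of the complexified
complement $M(\scA)$ from a picture of a real line arrangement $\scA$.
Dimca--Papadima \cite{dim-pap} and Randell \cite{ran-mor} later proved
that the complement of any complex hyperplane arrangement is minimal:
it has a CW model with exactly $b_k$ cells of dimension $k$, where
$b_k$ is the Betti number. For real arrangements such models are
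described in \cite{yos-lef, sal-sett}.

Yoshinaga \cite{yos-str} found a dual form of minimality for real line
arrangements. He cut $M(\scA)$ along semialgebraic hypersurfaces
$S_1,\dots,S_n$, coming from what he called sails, and showed that the
resulting strata are
\begin{itemize}
\item one contractible open set $U$,
\item $n=b_1$ contractible $3$-manifolds $S_i^\circ$, and
\item $b_2$ chambers of $\scA$.
\end{itemize}
From this he deduced a positive homogeneous presentation of
$\pi_1(M(\scA))$. The hard point is the contractibility of $U$. In
\cite[\S7.3]{yos-str} it is obtained from $n$ successive retractions.
These are of three kinds: one for the first line, one for consecutive
lines that are parallel, and one for consecutive lines that meet. The
last kind moves points along curves glued from half-lines and
parabolas, and projects them onto a polygonal roof.

Two related constructions should be mentioned. Ito and Yoshinaga
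\cite{ito-yos} divide $M(\scA)$ into star-shaped pieces in every
dimension, but their pieces are different and need not form a
stratification. Sugawara and Yoshinaga \cite{sug-yos} obtain a handle
decomposition of $M(\scA)$ from a piecewise linear retraction of the
space left after removing neighborhoods of chambers. For the
stratification theorem itself, the only earlier proof we know is that
of \cite{yos-str}.

Our aim is a short proof of the whole theorem. We regard the lines and
the sails together as a one-parameter family of complex lines. The
contractibility of $U$ then follows from the single homotopy
(\ref{eq:homotopy}) and a shear. There is no induction, parallel lines
need no separate treatment, and one of the two assumptions on the flag
in \cite{yos-str} can be dropped.

Several ideas are borrowed, although we prove all that we use. The
ruling of an individual sail is a restatement of
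\cite[Proposition 7.3]{yos-str}. The invariance under sliding the real
part along the imaginary part is \cite[Lemmas 7.1, 7.2]{yos-str}, and
our retraction of $S_i^\circ$ is that of \cite[\S7.2]{yos-str}.
Radial contraction toward a point of a chamber is used in
\cite{ito-yos, yos-str}. The new step is to combine sliding and
shrinking in one formula, with a slice of $U$ as the target.

In \S\ref{sec:example} we explain the idea for two lines. In
\S\ref{sec:notation} we fix notation and introduce the family of
lines. The theorem is stated in \S\ref{sec:min} and proved in
\S\ref{sec:proof}.

\section{A two-line example}
\label{sec:example}

Throughout, a point of $\bC^2$ is written $\z=(z_1,z_2)=\x+\ii\y$,
with $\x=(x_1,x_2)$ and $\y=(y_1,y_2)$ in $\bR^2$.

\begin{example}
Take $\alpha_1=z_1+z_2-3$ and $\alpha_2=z_1-z_2-1$. Here $U$ is
obtained from $\bC^2$ by deleting the two lines $\alpha_i=0$ and the
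points where $-1/\alpha_1$ or $\alpha_1/\alpha_2$ is a negative real
number. The deleted set is the union of the complex lines
\[
z_1=s+\mu(s)z_2\quad(s\geq 1),\qquad \mu(s)=\max\{2-s,-1\}.
\]
It meets the real hyperplane $\{x_2=0\}\simeq\bR^3$ in the twisted
half-plane $\{x_1\geq 1,\ y_1=\mu(x_1)y_2\}$, whose complement is
contractible. So we try to push $U$ into $\{x_2=0\}$, keeping $\y$
fixed.

There are two natural ways to do so. We can \emph{slide} $\x$ in the
direction $\pm\y$. This never leaves $U$, but it cannot change $x_2$
when $y_2=0$. Or we can \emph{shrink} $\x$ to the origin. This may
leave $U$: the point $(4,1+\sqrt{-1})$ is in $U$, while
$(2,\frac12+\sqrt{-1})$ is on the line with $s=2$. We shall see,
however, that shrinking stays in $U$ near $U\cap\{y_2=0\}$, which is
where sliding fails. A weighted average of the two motions works
everywhere.
\end{example}

\section{Basic notation}
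\label{sec:notation}

\subsection{Setting}

Let $\scA=\{H_1,\dots,H_n\}$ consist of $n\geq1$ distinct affine lines
in $\bR^2$. Write $H_{i,\bC}$ for the complexification of $H_i$, and
put $M=M(\scA)=\bC^2\setminus\bigcup_i H_{i,\bC}$. The
\emph{chambers} are the components of $M\cap\bR^2$. They are convex,
and they are closed in $M$.

\subsection{The flag and the numbering}
\label{subsec:flag}

Fix a line $\scF^1\subset\bR^2$ that crosses $H_1,\dots,H_n$ at $n$
distinct points, and a point $\scF^0\in\scF^1$ that has all these
points strictly on one side. Take affine coordinates with
$\scF^0=(0,0)$ and $\scF^1=\{x_2=0\}$, and number the lines, in such a
way that $H_i$ is the zero set of
\[
\alpha_i=x_1-a_i-m_ix_2,\qquad 0<a_n<\dots<a_1,\quad m_i\in\bR .
\]
We extend $\alpha_i$ complex affinely to $\bC^2$, and set
$\alpha_0=-1$ and $a_0=+\infty$. These are the forms of \cite{yos-str}
up to positive factors, which affect neither their signs nor the sails.

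Identify $\scF^1$ with $\bR$ by $x_1$. Let $C_0$ be the chamber
containing the origin, and for $1\leq k\leq n$ let $C_k$ be the chamber
containing the interval $A_k=(a_k,a_{k-1})$. Thus $C_0$ is the set of
real points where all $\alpha_i$ are negative, and on $C_k$, $k\geq1$,
we have $\alpha_i>0$ exactly for $i\geq k$. The remaining chambers are
those that miss $\scF^1$. We denote the set of these by
$\ch_2^\scF(\scA)$.

\subsection{Sails}

\begin{definition}[\cite{yos-str}]
For $1\leq i\leq n$ let $\varphi_i=\alpha_{i-1}/\alpha_i:M\to\bC^*$, and
put
\[
S_i=\varphi_i^{-1}(\bR_{<0}),\qquad
S_i^\circ=S_i\setminus\bigcup_{C\in\ch_2^\scF(\scA)}C,\qquad
U=M\setminus\bigcup_{i=1}^nS_i .
\]
We call $S_i$ the $i$-th \emph{sail}.
\end{definition}

The holomorphic map $\varphi_i$ is a submersion. Indeed, at a critical
point $p$ the affine form $\alpha_{i-1}-\varphi_i(p)\alpha_i$ would
vanish together with its differential, whereas $\alpha_{i-1}$ and
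$\alpha_i$ are not proportional. So $S_i$ is an orientable
$3$-dimensional submanifold, closed in $M$. The set $S_i^\circ$ is open
in $S_i$, and $U$ is open in $\bC^2$.

\begin{lemma}
\label{lem:real}
The set $S_i\cap\bR^2$ is the union of the chambers on which
$\alpha_{i-1}\alpha_i<0$. Moreover $S_i^\circ\cap\bR^2=C_i$ and
$U\cap\bR^2=C_0$.
\end{lemma}

\begin{proof}
The first claim holds because each $\alpha_j$ has constant sign on a
chamber. Among $C_0,\dots,C_n$, only $C_i$ has
$\alpha_{i-1}\alpha_i<0$, which gives the second. Finally, a chamber
avoids all the sails exactly when the sequence
$\alpha_0=-1,\alpha_1,\dots,\alpha_n$ has no change of sign on it, that
is, when it is $C_0$.
\end{proof}

\subsection{A one-parameter family of lines}

Let $\mu:\bR\to\bR$ be the continuous function with $\mu(a_i)=m_i$
$(1\leq i\leq n)$ that is affine between consecutive points $a_i$ and
constant on $(-\infty,a_n]$ and on $[a_1,\infty)$. For $s\geq a_n$
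define
\[
\beta_s(\z)=z_1-s-\mu(s)z_2,\qquad
L_s=\{\z\in\bC^2\mid\beta_s(\z)=0\}.
\]
The complex line $L_s$ meets $\scF^1$ only at $(s,0)$, and
$L_{a_i}=H_{i,\bC}$.

\begin{lemma}
\label{lem:family}
\begin{itemize}
\item[(1)] If $s\neq s'$, then any common point of $L_s$ and $L_{s'}$ is
real.
\item[(2)] $S_i=M\cap\bigcup_{s\in A_i}L_s$, and there is a continuous
map $\sigma_i:S_i\to A_i$ with $\z\in L_{\sigma_i(\z)}$.
\item[(3)] $U=\bC^2\setminus\bigcup_{s\geq a_n}L_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The two lines are distinct, so they share at most one point. Both
are invariant under complex conjugation, so this point is real.

(2) For $r>0$ we have
\[
\alpha_{i-1}+r\alpha_i=
\begin{cases}
r\beta_s\ \text{ with } s=a_1+1/r, & i=1,\\
(1+r)\beta_s\ \text{ with } s=(a_{i-1}+ra_i)/(1+r), & i\geq2.
\end{cases}
\]
In both cases $r\mapsto s$ is a homeomorphism $\bR_{>0}\to A_i$, and a
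point $\z\in M$ lies on $L_s$ if and only if $\varphi_i(\z)=-r$.

(3) This follows from (2) and $L_{a_i}=H_{i,\bC}$.
\end{proof}

\section{Minimal stratification}
\label{sec:min}

The following is \cite[Theorem 4.2]{yos-str}, without the assumption
made there that all intersection points of $\scA$ lie on one side of
$\scF^1$.

\begin{theorem}
\label{thm:main}
For every flag as in \S\ref{subsec:flag}:
\begin{itemize}
\item[(i)] Any two sails $S_i$, $S_j$ with $i\neq j$ are transverse.
Their intersection is the disjoint union of the chambers on which both
$\alpha_{i-1}\alpha_i$ and $\alpha_{j-1}\alpha_j$ are negative.
\item[(ii)] Each of the $3$-manifolds $S_i^\circ$ is contractible.
\item[(iii)] The $4$-manifold $U$ is contractible.
\end{itemize}
\end{theorem}

As in \cite[\S7.2]{yos-str}, the sail in (ii) is taken inside $M$.

\begin{remark}
By (i) and Lemma \ref{lem:real} we have a partition
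\[
M=U\sqcup\bigsqcup_{i=1}^nS_i^\circ\sqcup
\bigsqcup_{C\in\ch_2^\scF(\scA)}C .
\]
For dimension reasons the closures of $U$ and $S_i^\circ$ in $M$ are $M$
and $S_i$, so the closure of each piece is a union of pieces. The
numbers $1$, $n$ and $\sharp\ch_2^\scF(\scA)$ of pieces of codimension
$0$, $1$ and $2$ are the Betti numbers of $M$
\cite[Proposition 2.3.2]{yos-lef}. This count explains the word
``minimal'' and is not used below.
\end{remark}

\section{Proof of the main result}
\label{sec:proof}

For (ii) and (iii) we use the fact that a space is contractible if its
identity map is homotopic to a map with values in a contractible
subspace.

\subsection{Intersections of sails}

Let $\z\in S_i\cap S_j$ with $i\neq j$. By Lemma \ref{lem:family}~(2),
$\z\in L_s\cap L_{s'}$ for some $s\in A_i$ and $s'\in A_j$. Since
$s\neq s'$, the point $\z$ is real, and Lemma \ref{lem:real} gives the
description of $S_i\cap S_j$. Near $\z$, the sails $S_i$ and $S_j$
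contain $L_s$ and $L_{s'}$ respectively. The tangent spaces of two
distinct complex lines through $\z$ span $T_{\z}\bC^2$, so the sails are
transverse. This proves (i).

\subsection{Contractibility of $S_i^\circ$}

For $\z\in S_i^\circ$ put $s=\sigma_i(\z)$ and
$\rho(\z)=(s,0)\in A_i\subset C_i\subset S_i^\circ$. We claim that the
segment from $\z$ to $\rho(\z)$ lies in $S_i^\circ$.

If $\z$ is real, both ends lie in the convex set $C_i$, by Lemma
\ref{lem:real}. Otherwise every point of the segment except $\rho(\z)$
is a non-real point of $L_s$. Such a point lies in no chamber, and by
Lemma \ref{lem:family}~(1) it lies on no $H_{j,\bC}=L_{a_j}$. Hence it
belongs to $S_i^\circ$, by Lemma \ref{lem:family}~(2).

Therefore $(1-t)\z+t\rho(\z)$ is a homotopy in $S_i^\circ$ from the
identity to a map into the interval $A_i$. This proves (ii).

\subsection{Contractibility of $U$}

By Lemma \ref{lem:family}~(3), a point $\z$ lies in $U$ if and only if
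\begin{equation}
\label{eq:beta}
\beta_s(\z)=\bigl(x_1-s-\mu(s)x_2\bigr)+\ii\bigl(y_1-\mu(s)y_2\bigr)
\neq0\quad\text{for all } s\geq a_n .
\end{equation}

\subsubsection{The slice}

Let $W=U\cap\{x_2=0\}$. When $x_2=0$, the real part of $\beta_s(\z)$
vanishes only for $s=x_1$. Hence
\[
W=\bR^3\setminus\{(x_1,y_1,y_2)\mid x_1\geq a_n,\ y_1=\mu(x_1)y_2\}.
\]
The shear $(x_1,y_1,y_2)\mapsto(x_1,\,y_1-\mu(x_1)y_2,\,y_2)$ is a
homeomorphism of $\bR^3$. It takes $W$ onto
$\bR^3\setminus\{x_1\geq a_n,\ y_1=0\}$, which is star-shaped about the
origin because $a_n>0$. So $W$ is contractible.

\subsubsection{Sliding and shrinking}

For $\tau\in\bR$ we have
$\beta_s(\z+\tau\y)=\beta_s(\z)+\tau\operatorname{Im}\beta_s(\z)$, and
this vanishes only if $\beta_s(\z)=0$. Thus
\begin{equation}
\label{eq:slide}
\x+\ii\y\in U\ \Longrightarrow\ (\x+\tau\y)+\ii\y\in U
\quad\text{for all }\tau\in\bR .
\end{equation}
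Next consider the set of points that can be shrunk within $U$,
\[
V=\{\x+\ii\y\mid \lambda\x+\ii\y\in U\text{ for all }\lambda\in[0,1]\}.
\]
It is open, since $U$ is open and $[0,1]$ is compact. It contains every
$\z\in U$ with $y_2=0$. Indeed, if $y_1\neq0$, then the imaginary part
in (\ref{eq:beta}) is nonzero whatever $\x$ is. If $y_1=0$, then $\z$
lies in $U\cap\bR^2=C_0$, which is convex and contains the origin.

\subsubsection{The homotopy}

Let $\delta=\delta(\z)$ be the Euclidean distance from $\z$ to the
nonempty closed set $\bC^2\setminus V$. It is continuous, and positive
exactly on $V$. By the previous paragraph, $\delta+y_2^2>0$ on $U$. So
\begin{equation}
\label{eq:homotopy}
f_t(\z)=\z-t\,\frac{\delta\,\x+x_2y_2\,\y}{\delta+y_2^2}
\end{equation}
is continuous in $(t,\z)\in[0,1]\times U$, and $f_0$ is the identity.
We can write
\[
f_t(\z)=(\lambda\x+\tau\y)+\ii\y,\qquad
\lambda=1-\frac{t\delta}{\delta+y_2^2}\in[0,1],\quad
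\tau=-\frac{t\,x_2y_2}{\delta+y_2^2}.
\]
If $\delta>0$ then $\z\in V$, and if $\delta=0$ then $\lambda=1$. Either
way $\lambda\x+\ii\y\in U$, and so $f_t(\z)\in U$ by (\ref{eq:slide}).
Finally, the $x_2$-coordinate of $f_1(\z)$ is
\[
x_2-\frac{\delta x_2+x_2y_2^2}{\delta+y_2^2}=0 .
\]
Thus $f_1$ maps $U$ into the contractible subspace $W$. This proves
(iii), and with it Theorem \ref{thm:main}. \qed

\end{document}
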